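\documentclass{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\AR}{\ensuremath{\forall\mathbb{R}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\eps}{\varepsilon}

\title{Choosing Payoffs from Intervals Is $\exists\mathbb{R}$-Complete\\(Even in Zero-Sum Games)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A designer with partial control over a game can often set certain payoffs anywhere within given bounds. We determine how hard it is to decide whether an action is played in equilibrium for some, or for every, choice of these payoffs. For two-player zero-sum games, the first problem was known to be NP-hard. We show that it is \ER-complete, that is, as hard as solving arbitrary systems of polynomial inequalities over the reals. The second problem is \AR-complete. Both results hold even in weak tournament games, for which membership in NP and coNP had been claimed. We then classify the problems by the location of the unspecified payoffs: for every subgraph-closed class of patterns, the first problem is in P, NP-complete, or \ER-complete. In general-sum games, it is \ER-complete for correlated and for Stackelberg equilibrium, but only NP-complete for Nash equilibrium. Finally, we give a mixed-integer program for the Nash case and show that in zero-sum games a successful choice of payoffs can require exponentially many bits.
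\end{abstract}

\section{Introduction}

Two-player zero-sum games are the standard example of a strategic situation that is computationally well understood. Once the payoffs are written down, a linear program finds an equilibrium. Often, however, someone gets to act before the payoffs are written down. A regulator sets a fine within statutory limits, and a security agency decides how far to harden each of its targets. Such a \emph{designer} cannot replace the game by one of her own, as in mechanism design. She can only move some payoffs within bounds, and she cares about the equilibrium that results. The same model describes an analyst who knows some payoffs only up to an error and asks which predictions survive.

\citet{BFC16} formalized this situation by means of \emph{incompletely specified games}, in which some entries of the payoff matrix are sets. An action is a \emph{possible} equilibrium action if it is played in an equilibrium of some completion of the game, and a \emph{necessary} one if this holds for every completion. They proved that for zero-sum games with finite payoff sets these two properties are NP-complete and coNP-complete, respectively. They also stated that the same holds for weak tournament games whose unspecified payoffs range over the interval $[-1,1]$. They left three questions open: which classes of games are tractable, how far mixed-integer programming extends, and what happens in general-sum games under Nash, correlated, and Stackelberg equilibrium.

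In this paper, we determine the complexity of these problems for interval payoffs. Our main result is that the possible equilibrium action problem in two-player zero-sum games is complete for \ER, the class of problems that reduce to solving polynomial inequalities over the reals. The necessary equilibrium action problem is complete for the complementary class \AR. This holds even if the intervals are arbitrarily short and no two of them share a row or a column. It also holds in weak tournament games. Consequently, the membership claims in Proposition~7 of \citet{BFC16} are false unless $\mathrm{NP}=\ER$. (Their argument establishes hardness, which is not affected.) The nonlinearity comes from the zero-sum condition itself, which makes each payoff appear in the equilibrium conditions of both players.

We then address the three questions. First, we classify the problems according to which payoffs the designer controls. A single unspecified payoff already causes NP-hardness. The possible equilibrium action problem stays in NP if a bounded number of rows and columns contain all unspecified payoffs, and it is \ER-complete for every other subgraph-closed class of patterns. Second, in general-sum games the usual order of difficulty is reversed. For fully specified games, deciding whether an action is played is easy for correlated and Stackelberg equilibrium and NP-complete for Nash equilibrium. With interval payoffs, the first two problems become \ER-complete, while the third remains in NP. Third, we give a mixed-integer program for Nash equilibrium in general-sum games, and we show, without any complexity assumption, that no program of polynomial size can find suitable payoffs in zero-sum games.

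Earlier \ER-completeness results for equilibria rely on richer games, such as games with three players \citep{GMVY18} or with imperfect recall \citep{GPS20}; see \citet{SCM24} for a survey. Our problems are closer to \emph{interval linear programming}. There, \citet{GH19} showed that it is NP-hard to decide whether some choice of the coefficients yields a program with an optimal solution, and \citet{RHG19} showed that it is NP-hard to decide whether a given point can be optimal. We obtain as a corollary that the former problem is \ER-complete. It is also known that a single real parameter can make linear programming NP-hard \citep{DS19,SC25,BCLL26}. Our result for a single payoff adapts that line of work, together with the simulation of circuits by linear programs due to \citet{Meh14}. Finally, in weak tournament games our problems are the possible and necessary winner problems \citep{ABF15} for the essential set \citep{DL99}.

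The proofs of two supporting results are given in the appendix.

\section{Examples}\label{sec:examples}

In the following zero-sum game, the designer chooses $s$ and $t$ from $[\frac12,2]$. Entries are payoffs to the row player.
\[
\begin{array}{r|cc|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{c}&\multicolumn{1}{c}{c'}\\ \cline{2-3}
r & t & -1\\
r' & -1 & s\\ \cline{2-3}
\end{array}
\]
The value is zero exactly if $st=1$. In that case, both players mix their two actions in the ratio $1:t$. The designer can thus choose this ratio, but she must choose the same ratio for both players. Equality of two ratios is a quadratic constraint on the probabilities. It would disappear if she could set the two players' payoffs independently.

Next, consider a symmetric zero-sum game in which $s$ and $t$ are chosen from $[-1,1]$.
\[
\begin{array}{r|rrrrr|rrr|}
\multicolumn{1}{c}{}&v^1&v^2&v^3&v^4&\multicolumn{1}{r}{v^5}&c_1&c_2&\multicolumn{1}{r}{c_3}\\ \cline{2-9}
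v^1& 0& s& 0& 0&-1& 0& 0& 0\\
v^2&-s& 0& 1& 0& 0&-1& 0& 1\\
v^3& 0&-1& 0& t& 0& 1&-1& 0\\
v^4& 0& 0&-t& 0& 1& 0& 1&-1\\
v^5& 1& 0& 0&-1& 0& 0&-1& 1\\ \cline{2-9}
c_1& 0& 1&-1& 0& 0& 0& 0& 0\\
c_2& 0& 0& 1&-1& 1& 0& 0& 0\\
c_3& 0&-1& 0& 1&-1& 0& 0& 0\\ \cline{2-9}
\end{array}
\]
The designer wants an equilibrium strategy that uses only the cycle $v^1,\dots,v^5$. Against such a strategy $(p_1,\dots,p_5)$, the actions of the cycle earn
\begin{equation}\label{eq:cycle}
sp_2-p_5,\qquad p_3-sp_1,\qquad tp_4-p_2,\qquad p_5-tp_3,\qquad p_1-p_4 .
\end{equation}
In equilibrium, no action earns more than zero, and every action that is played earns exactly zero. The payoffs of $c_1,c_2,c_3$ add up to zero, so they all vanish. This gives $p_2=p_3$ and $p_4=p_3+p_5$. Since also $p_1\le p_4$, we must have $p_4>0$. Hence $p_5=tp_3$, so $p_2=p_3>0$. This in turn gives $p_3=sp_1$ and $p_2=tp_4$, so $t>0$, $p_5>0$, and $p_1=p_4$. Therefore $s=t$ and $t+t^2=1$. The designer succeeds if and only if she sets both payoffs to $(\sqrt5-1)/2$, in which case $p$ is proportional to $(1,t,t,1,t^2)$.

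\section{Preliminaries}

We follow the terminology of \citet{BFC16}. We write $\one$ for an all-ones vector and $\one_T$ for the indicator vector of a set $T$. Inequalities between vectors are meant coordinatewise.

\subsection{Games}

A \emph{bimatrix game} is a pair $(A,B)$ of payoff matrices for the row and the column player. Their mixed strategies are denoted by $x$ and $y$. A \emph{matrix game} $M=(m(i,j))$ is the zero-sum game $(M,-M)$. It is \emph{symmetric} if $M=-M^\top$. In a symmetric game, we say that $i$ \emph{beats} $j$ if $m(i,j)=1$ and that the two actions are \emph{tied} if $m(i,j)=0$.

\subsection{Incomplete Games}

In an \emph{incomplete game}, every payoff is a closed interval with rational endpoints. A payoff is \emph{specified} if its interval is a single point. A \emph{completion} selects a real number from every interval. Completions of incomplete matrix games must be zero-sum, and completions of incomplete symmetric games must also be symmetric. In an incomplete bimatrix game, the payoffs of the two players are selected independently. An \emph{incomplete weak tournament game} is an incomplete symmetric game in which every specified payoff is $-1$, $0$, or $1$ and every other payoff is $[-1,1]$.

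All our lower bounds also hold if completions are required to be rational, because the completions constructed in the proofs are rational.

The \emph{pattern} of an incomplete matrix game or symmetric game is the graph on the actions that joins $i$ and $j$ if $m(i,j)$ is unspecified. We disregard isolated vertices.

\subsection{Equilibrium Concepts}

Strategies $x,y$ form an equilibrium of a matrix game $M$ with value $v$ if and only if $My\le v\one$ and $M^\top x\ge v\one$. An action is \emph{essential} if it has positive probability in some equilibrium. We use the following form of strict complementarity \citep{GT56}:
\begin{quote}
An action of a matrix game is not essential if and only if there is an equilibrium in which it is not a best response.
\end{quote}
A symmetric game has value zero, and its equilibrium strategies are the distributions $p$ with $Mp\le 0$. Since this condition is homogeneous, we will not normalize $p$.

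For bimatrix games, we consider three concepts. A \emph{Nash equilibrium} is a pair of mutual best responses. A \emph{correlated equilibrium} is a distribution $\mu$ over action profiles such that
\[
\sum_j \mu(i,j)\bigl(A(i,j)-A(i',j)\bigr)\ge 0\quad\text{for all } i,i',
\qquad
\sum_i \mu(i,j)\bigl(B(i,j)-B(i,j')\bigr)\ge 0\quad\text{for all } j,j'.
\]
A \emph{Stackelberg equilibrium} is a pair $(x,j)$ that maximizes the row player's payoff among all pairs in which column $j$ is a best response to $x$ \citep{CS06}. For each concept, we say that an action is \emph{played} if it has positive probability in some equilibrium.

\subsection{Computational Problems}

Both of our problems take as input an incomplete game and an action $d$.
\begin{itemize}
\item \textbf{Possible Equilibrium Action:} Is $d$ played in some completion?
\item \textbf{Necessary Equilibrium Action:} Is $d$ played in every completion?
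\end{itemize}
For zero-sum games, ``played'' means essential.

The class \ER{} consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of integer polynomial equations and inequalities has a real solution. It contains NP, and the inclusion is widely believed to be strict \citep[see][]{SCM24}. The class \AR{} consists of the complements of problems in \ER.

\begin{lemma}\label{lem:member}
The possible equilibrium action problem is in \ER{} and the necessary equilibrium action problem is in \AR, for matrix games, for symmetric games, and for correlated and Stackelberg equilibrium in bimatrix games.
\end{lemma}

\begin{proof}
By Motzkin's transposition theorem \citep{Sch86}, a system of strict and weak linear inequalities is unsolvable if and only if a certain dual system is solvable. Hence both solvability and unsolvability are existential statements about the coefficients. Given a completion, $d$ is essential, or played in a correlated equilibrium, if and only if one such system is solvable. For Stackelberg equilibrium, we also quantify existentially over the row player's optimal payoff $V$. For each column $j$, the strategies to which $j$ is a best response are described by linear inequalities. So polynomially many linear systems determine whether $V$ is attained, whether it can be exceeded, and whether it is attained by a pair that uses $d$. In all cases, ``$d$ is played'' and ``$d$ is not played'' are both existential statements about the completion.
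\end{proof}

Our reductions start from the realizability problem for simple order types. We are given a number $n\ge 3$ and a sign for each triple $i<j<k$. The question is whether there are points $(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)$ in the plane such that each determinant
\[
\alpha_i\beta_j+\alpha_j\beta_k+\alpha_k\beta_i-\alpha_j\beta_i-\alpha_k\beta_j-\alpha_i\beta_k
\]
is nonzero and has the prescribed sign. This problem is \ER-complete \citep{Mne88,Sho91,Mat14}.

Let $E$ be the set of \emph{terms} $e=(i,j,\sigma)$ with $i\ne j$ and $\sigma\in\{1,-1\}$. Each triple $\ell$ determines a set $E_\ell$ of six terms, and an instance takes the form
\begin{equation}\label{eq:orient}
\sum_{(i,j,\sigma)\in E_\ell}\sigma\,\alpha_i\beta_j>0\qquad\text{for all triples }\ell .
\end{equation}
We call \eqref{eq:orient} an \emph{orientation system}. Its solution set is open and is preserved by translating and scaling the points. A solvable system therefore has a rational solution with all coordinates in any prescribed open interval.

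\section{Zero-Sum Games}\label{sec:zerosum}

In this section, we prove the main result for matrix games and then classify the problems by their patterns.

\subsection{Completeness for the Reals}

The idea is to let the row player hold the numbers $\alpha_i$ and the column player the numbers $\beta_j$. Copies of the first example of Section~\ref{sec:examples} multiply them. Additional rows impose linear constraints on the column player, and additional columns impose linear constraints on the row player. The difficulty is that these additional actions can themselves be played, which could disturb the multiplication. We rule this out for the additional columns. For the additional rows, we build the disturbance into the constraints.

\begin{lemma}\label{lem:core}
Let $\eps\in(0,1)$ be rational. Given an orientation system, one can construct in polynomial time an incomplete matrix $M_0$ and a set $T$ of its columns with the following properties. All unspecified entries are $[1-\eps,1+\eps]$, and no two of them share a row or a column. The orientation system is solvable if and only if, for some completion, there are vectors $x,y\ge0$ with
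\begin{equation}\label{eq:core}
y\ne 0,\qquad M_0\,y\le 0,\qquad M_0^\top x\ge\one_T .
\end{equation}
\end{lemma}

\begin{proof}
For each term $e$, there are two \emph{base columns} $c_e$ and $c'_e$. We first list the rows and their entries in the base columns. Entries that are not mentioned are zero.
\begin{itemize}
\item For each term $e$, there are two rows $r_e,r'_e$. In the columns $c_e,c'_e$ they form the block $\left(\begin{smallmatrix}t_e&-1\\-1&s_e\end{smallmatrix}\right)$, where $t_e$ and $s_e$ are unspecified.
\item For each $i\in\{1,\dots,n\}$, there is a row $u_i$ that is zero in all base columns.
\item For each ordered pair of distinct terms $e,f$, there is an \emph{equality row} with $1$ in column $c_e$ and $-1$ in column $c_f$. If $e$ and $f$ have the same second index, there is another equality row with $1$ in column $c'_e$ and $-1$ in column $c'_f$.
\end{itemize}
For a vector $x$ indexed by the rows, define
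\[
Z_e(x)=-\sum_{\rho\ne r_e}x(\rho)\,m_0(\rho,c_e).
\]
The coefficients of this linear form are specified, and the coordinate of $M_0^\top x$ for column $c_e$ is $t_e\,x(r_e)-Z_e(x)$. If $x$ vanishes on the equality rows, then $Z_e(x)=x(r'_e)$.

The remaining columns are the \emph{test columns}, which form the set $T$. There is one for each of the following linear forms, and its entries are the coefficients of that form:
\begin{align}
&x(r_e) &&\text{for each term } e,\label{t1}\\
&\sigma\bigl(x(u_i)-x(r_e)\bigr) &&\text{for each term } e=(i,j,\sigma),\label{t2}\\
&\textstyle\sum_{e=(i,j,\sigma)\in E_\ell}\sigma\,Z_e(x) &&\text{for each triple } \ell.\label{t3}
\end{align}

Suppose that the orientation system is solvable. Choose a rational solution whose coordinates are so close to $1$ that all $\alpha_i$ are positive and all $\beta_j$ and $1/\beta_j$ lie in $[1-\eps,1+\eps]$. For $e=(i,j,\sigma)$ and a small $\delta>0$, set $t_e=\beta_j$, $s_e=1/\beta_j$, and
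\[
y(c_e)=1,\quad y(c'_e)=\beta_j,\qquad
x(u_i)=\alpha_i,\quad x(r_e)=\alpha_i-\sigma\delta,\quad x(r'_e)=\beta_j\,x(r_e).
\]
All other coordinates are zero. Then $M_0y=0$, and $M_0^\top x$ vanishes on the base columns. The forms \eqref{t1} and \eqref{t2} are positive. As $\delta\to0$, the forms \eqref{t3} converge to the left-hand sides of \eqref{eq:orient}, so they are positive for small $\delta$. Scaling $x$ gives \eqref{eq:core}.

Conversely, suppose that \eqref{eq:core} holds for some completion. Then
\[
0\ \ge\ x^\top M_0\,y\ \ge\ \one_T^\top y\ \ge\ 0 .
\]
So equality holds throughout. It follows that $y$ vanishes on $T$, that $M_0y$ vanishes on the support of $x$, and that $M_0^\top x$ vanishes on the support of $y$.

Because $y$ vanishes on $T$, the equality rows show that $y(c_e)$ is a constant $\omega$ and that $y(c'_e)$ is a number $\omega_j$ depending only on the second index $j$ of $e$. Row $r'_e$ gives $s_e\omega_j\le\omega$. Since $s_e>0$ and $y\ne0$, we get $\omega>0$. Define $\alpha_i=x(u_i)$ and $\beta_j=\omega_j/\omega$.

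Now fix a term $e=(i,j,\sigma)$. By \eqref{t1}, row $r_e$ is in the support of $x$. Hence $t_e\omega=\omega_j$, that is, $\beta_j=t_e>0$. Column $c_e$ is in the support of $y$, and hence $Z_e(x)=\beta_j\,x(r_e)$. Since \eqref{t2} is positive, we obtain $\sigma Z_e(x)<\sigma\alpha_i\beta_j$. Summing over $E_\ell$ and using that \eqref{t3} is positive yields \eqref{eq:orient}.
\end{proof}

\begin{theorem}\label{thm:pos}
The possible equilibrium action problem in matrix games is \ER-complete. This holds even if the pattern is a matching and all unspecified payoffs are $[1-\eps,1+\eps]$, for any rational $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:member}. For hardness, let $M$ arise from $M_0$ by adding a zero row and a row $d$ with entries $-\one_T$. The zero row ensures that every completion has value at least zero. We claim that $d$ is essential in a completion if and only if \eqref{eq:core} is solvable for that completion.

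If $x,y$ satisfy \eqref{eq:core}, then $My\le0$, so the value is zero. Extend $x$ by weight $1$ on $d$ and weight $0$ on the zero row. The extended vector earns at least zero against every column, so after normalization it is an equilibrium strategy that uses $d$.

Conversely, let $(x,y)$ be an equilibrium with $x(d)>0$. Row $d$ is a best response and has no positive entry, so the value is zero. Then $y$ and the restriction of $x/x(d)$ to the rows of $M_0$ satisfy \eqref{eq:core}.
\end{proof}

\begin{theorem}\label{thm:nec}
The necessary equilibrium action problem in matrix games is \AR-complete, under the same restrictions.
\end{theorem}

\begin{proof}
Let $\hat M$ arise from $M$ by adding a column $d'$ with entry $1$ in row $d$ and $0$ elsewhere. Fix a completion. If $d$ is essential in $M$, then $M$ has value zero and an equilibrium $(x,y)$ with $x(d)>0$. This is also an equilibrium of $\hat M$, and $d'$ is not a best response in it. So $d'$ is not essential.

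Conversely, suppose that $d'$ is not essential in $\hat M$. Then $\hat M$ has an equilibrium $(x,y)$ in which $d'$ is not a best response. This means that $x(d)$ exceeds the value of $\hat M$, which is at least zero. Since $y$ does not use $d'$, the pair $(x,y)$ is an equilibrium of $M$. So $d$ is essential in $M$.

Therefore $d'$ is a necessary equilibrium action if and only if the orientation system is unsolvable.
\end{proof}

Lemma~\ref{lem:core} also settles the corresponding problem for linear programs.

\begin{corollary}
Consider a linear program $\max\{c^\top y: Ky\le b,\ y\ge0\}$ in which the entries of $K$ are chosen independently from given intervals. It is \ER-complete to decide whether the program has an optimal solution for some choice.
\end{corollary}

\begin{proof}
A linear program has an optimal solution if and only if both it and its dual are feasible. This gives membership. For hardness, maximize $\one_T^\top y$ subject to $M_0y\le0$, $\one^\top y\ge1$, and $y\ge0$. The dual constraints are $M_0^\top x-\lambda\one\ge\one_T$ with $x,\lambda\ge0$. Both programs are feasible if and only if \eqref{eq:core} is solvable.
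\end{proof}

\subsection{A Trichotomy}

We now ask how the complexity depends on the pattern. The classical symmetrization of \citet{GKT50} lets us treat matrix games and symmetric games together.

\begin{lemma}\label{lem:gkt}
Both problems for matrix games reduce in polynomial time to the same problems for symmetric games with the same pattern.
\end{lemma}

\begin{proof}
Add a constant to make all completions of $M$ positive, and consider the symmetric game
\[
\begin{pmatrix}0&M&-\one\\-M^\top&0&\one\\ \one^\top&-\one^\top&0\end{pmatrix}.
\]
A nonzero vector $(x,y,\tau)\ge0$ is an equilibrium strategy if and only if $My\le\tau\one$, $M^\top x\ge\tau\one$, and $\one^\top x\le\one^\top y$. If $\tau=0$, these conditions force $y=0$ and then $x=0$. So $\tau>0$, and the last condition holds with equality. Hence the equilibrium strategies are exactly the positive multiples of $(x,y,v)$, where $(x,y)$ is an equilibrium of $M$ and $v$ is its value.
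\end{proof}

The next two propositions are proved in the appendix. The first lets the digits of one payoff encode a truth assignment. The second rewrites the equilibrium conditions so that only a bounded number of them are nonlinear.

\begin{proposition}\label{prop:one}
In matrix games with a single unspecified payoff, the possible equilibrium action problem is NP-hard and the necessary equilibrium action problem is coNP-hard.
\end{proposition}

\begin{proposition}\label{prop:cover}
Fix $k$. In symmetric games whose pattern has no matching with more than $k$ edges, the possible equilibrium action problem is in NP and the necessary equilibrium action problem is in coNP.
\end{proposition}

\begin{theorem}\label{thm:tri}
Let $\mathcal G$ be a class of graphs that is closed under isomorphism and under taking subgraphs. Consider matrix games, or symmetric games, whose pattern is promised to lie in $\mathcal G$.
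\begin{enumerate}
\item[(i)] If no graph in $\mathcal G$ has an edge, both problems are in P.
\item[(ii)] If some graph in $\mathcal G$ has an edge and the matchings in $\mathcal G$ have bounded size, the possible equilibrium action problem is NP-complete and the necessary one is coNP-complete.
\item[(iii)] Otherwise, the possible equilibrium action problem is \ER-complete and the necessary one is \AR-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gkt}, it suffices to prove lower bounds for matrix games and upper bounds for symmetric games. Case (i) is linear programming. In case (ii), $\mathcal G$ contains a single edge, and Propositions~\ref{prop:one} and~\ref{prop:cover} apply. In case (iii), $\mathcal G$ contains all matchings, and Theorems~\ref{thm:pos} and~\ref{thm:nec} and Lemma~\ref{lem:member} apply.
\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, tractable classes with unspecified payoffs must therefore restrict more than the pattern. Here is a simple one. Let $M^-$ and $M^+$ be the completions of a matrix game that use all lower and all upper endpoints, and suppose that they have the same value $v$. Then every completion $M$ has value $v$, and the set of strategies with $M^\top x\ge v\one$ grows with $M$. So a row is a possible equilibrium action if and only if it is essential in $M^+$, and a necessary one if and only if it is essential in $M^-$. Columns are handled analogously.

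\section{Weak Tournament Games}\label{sec:weak}

Lemma~\ref{lem:gkt} does not produce weak tournament games, so we give a separate reduction. It uses the cycle from Section~\ref{sec:examples} for multiplication. The roles of the actions $d$ and $d'$ below are taken from the reduction of \citet{BFC16}.

\begin{theorem}\label{thm:weak}
In incomplete weak tournament games, the possible equilibrium action problem is \ER-complete and the necessary equilibrium action problem is \AR-complete. This holds even if the pattern is a matching.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:member}. Given an orientation system, we define a game $W$. Its \emph{base actions} are $o$, $a_1,\dots,a_n$, $b_1,\dots,b_n$, and five actions $v_e^1,\dots,v_e^5$ for each term $e$. These five actions form a copy of the cycle in Section~\ref{sec:examples}, with its own unspecified payoffs $s_e$ and $t_e$. Consider the following linear forms, all of which have coefficients in $\{-1,0,1\}$:
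\begin{align}
&p(w) &&\text{for each base action } w,\label{w1}\\
&\sigma\bigl(p(a_i)-p(v_e^2)\bigr),\quad \sigma\bigl(p(b_j)-p(v_e^3)\bigr),\quad \sigma\bigl(p(v_e^1)-p(o)\bigr) &&\text{for each term } e=(i,j,\sigma),\label{w2}\\
&\textstyle\sum_{e=(i,j,\sigma)\in E_\ell}\sigma\,p(v_e^5) &&\text{for each triple }\ell.\label{w3}
\end{align}
For each of these forms $f$, there is a \emph{test action}. Its payoff against a base action $w$ is the negative of the coefficient of $p(w)$ in $f$. Finally, there is an action $d$ that is beaten by every test action. All remaining pairs are tied. Against a strategy $p$, the test action for $f$ earns $p(d)-f(p)$.

Suppose that the orientation system has a solution, which we take to be rational with coordinates in $(0,1)$. Set $p(o)=1$, $p(a_i)=\alpha_i$, and $p(b_j)=\beta_j$. For $e=(i,j,\sigma)$ and a small $\delta>0$, set
\[
p(v_e^1)=p(v_e^4)=1+\sigma\delta,\quad
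p(v_e^2)=\alpha_i-\sigma\delta,\quad
p(v_e^3)=\beta_j-\sigma\delta,\quad
p(v_e^5)=\frac{p(v_e^2)\,p(v_e^3)}{p(v_e^1)} .
\]
Choose $s_e=p(v_e^3)/p(v_e^1)$ and $t_e=p(v_e^2)/p(v_e^1)$, which lie in $(0,1)$. Give the test actions weight zero. Then $d$ earns zero, and by \eqref{eq:cycle} so does every base action. For small $\delta$, all forms \eqref{w1}--\eqref{w3} are positive. Let $p(d)$ be the smallest of their values. Then $p$ is an equilibrium strategy that uses $d$.

Conversely, let $p$ be an equilibrium strategy of some completion with $p(d)>0$. Since $d$ earns zero, no test action is played. Every form satisfies $f(p)\ge p(d)>0$. By \eqref{w1}, all base actions are played, so they earn zero. The first two expressions in \eqref{eq:cycle} then give
\[
p(v_e^5)\,p(v_e^1)=p(v_e^2)\,p(v_e^3).
\]
Together with \eqref{w2}, this implies $\sigma\,p(v_e^5)<\sigma\,p(a_i)\,p(b_j)/p(o)$. By \eqref{w3}, the points $(p(a_i),p(b_i))$ solve the orientation system.

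For the necessary equilibrium action problem, add an action $d'$ that is beaten by $d$ and tied with all other actions. Fix a completion. If $W$ has an equilibrium strategy with $p(d)>0$, it remains an equilibrium strategy, and $d'$ is not a best response to it. So $d'$ is not essential. Otherwise, $W$ has an equilibrium strategy against which $d$ earns less than zero. This strategy does not use $d$, and adding a small weight on $d'$ yields an equilibrium strategy of the extended game. So $d'$ is essential if and only if $d$ is not essential in $W$.
\end{proof}

\section{General-Sum Games}\label{sec:general}

Hardness does not pass automatically from zero-sum to general-sum games, because the designer is no longer obliged to keep the game zero-sum. For Nash equilibrium, this freedom in fact removes the nonlinearity. Let $A^-,A^+$ and $B^-,B^+$ be the matrices of lower and upper endpoints.

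\begin{theorem}\label{thm:nash}
For Nash equilibrium in bimatrix games, the possible equilibrium action problem is NP-complete.
\end{theorem}

\begin{proof}
Hardness holds already for fully specified games \citep{GZ89}. For membership, we use the row-by-row argument of \citet{OP64}. Given $y$, the designer can give row $i$ any expected payoff between $(A^-y)_i$ and $(A^+y)_i$. She can do so independently for each row, and without affecting the column player. The same holds for the columns. Hence $(x,y)$ is a Nash equilibrium of some completion if and only if there are numbers $u,v$ with
\begin{equation}\label{eq:nash}
\begin{aligned}
(A^-y)_i&\le u\ \text{ for all } i, &\qquad (A^+y)_i&\ge u\ \text{ for all } i\in\supp(x),\\
(x^\top B^-)_j&\le v\ \text{ for all } j, & (x^\top B^+)_j&\ge v\ \text{ for all } j\in\supp(y).
\end{aligned}
\end{equation}
After guessing sets of actions that contain the supports, and imposing the right-hand conditions on these sets, maximizing the probability of $d$ is a linear program.
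\end{proof}

For the other two concepts, we simulate an arbitrary matrix game in such a way that each of its entries is used for only one payoff of one player. The designer then gains nothing from the independence of the two payoff matrices. Throughout, $M$ is an $m\times n$ matrix game and $d$ is one of its rows. By exchanging the players and rescaling, we may assume this form for the instances of Theorems~\ref{thm:pos} and~\ref{thm:nec}, with all completions having entries in $[1,2]$.

\begin{theorem}\label{thm:stack}
For Stackelberg equilibrium in bimatrix games, the possible equilibrium action problem is \ER-complete and the necessary equilibrium action problem is \AR-complete. This holds even if all of the row player's payoffs are specified.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:member}. Add a row $f$ and a column $j_0$ to $M$. The column player receives $-m(i,j)$ in the original cells, $1$ in the cells $(f,j)$ with $j\ne j_0$, and $0$ in column $j_0$. The row player receives $1$ in cell $(f,j_0)$ and $0$ everywhere else.

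Fix a completion, and let $v>0$ be the value of $M$. Consider the strategy that plays $f$ with probability $\lambda$ and otherwise follows a strategy $x$ of $M$. Column $j_0$ is a best response if and only if $(1-\lambda)M^\top x\ge\lambda\one$, and the row player then receives $\lambda$. All other columns give her zero. So the optimum is $\lambda=v/(1+v)$, and it is attained exactly when $x$ is an equilibrium strategy of $M$. Thus $d$ is played in a Stackelberg equilibrium if and only if it is essential in $M$.
\end{proof}

\begin{theorem}\label{thm:corr}
For correlated equilibrium in bimatrix games, the possible equilibrium action problem is \ER-complete and the necessary equilibrium action problem is \AR-complete. This holds even if all unspecified payoffs lie in a single column of the row player's matrix.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:member}. The new game has rows $D,G,H$ and two rows $P_{ij},Q_{ij}$ for each cell of $M$. It has columns $g,h$, a column $z_{ij}$ for each cell of $M$, and further columns described below. For a distribution $\mu$ over its cells, write $X=\mu(\cdot,g)$ and $Y=\mu(\cdot,h)$. We will enforce the conditions
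\begin{gather}
X(P_{ij})=X(P_{i1}),\quad X(Q_{ij})=X(Q_{1j}),\quad \sum_iX(P_{i1})=\sum_jX(Q_{1j}),\quad X(D)\le X(P_{d1}),\label{eq:X}\\
\sum_jY(Q_{ij})\le\sum_{i'}Y(P_{i'j'})\qquad\text{for all rows } i\text{ and columns } j'\text{ of } M.\label{eq:Y}
\end{gather}
Write these as inequalities $\varphi^\top X\le0$ and $\psi^\top Y\le0$. The vectors $\varphi$ and $\psi$ have entries in $\{-1,0,1\}$ and vanish on $G$ and $H$.

In the columns introduced so far, the column player's nonzero payoffs are
\[
B(G,g)=B(H,h)=B(P_{ij},z_{ij})=B(Q_{ij},z_{ij})=1 .
\]
For each $\varphi$ we add a column $g_\varphi$ with $B(\cdot,g_\varphi)=B(\cdot,g)+\varphi$. For each $\psi$ we add a column $h_\psi$ with $B(\cdot,h_\psi)=B(\cdot,h)+\psi$. The row player's nonzero payoffs are
\[
A(P_{ij},g)=m(i,j),\quad A(P_{ij},h)=-1,\quad A(P_{ij},z_{ij})=A(Q_{ij},z_{ij})=1,\quad A(G,g)=A(D,g)=2,
\]
and $A(D,c)=-1$ for every column $c\ne g$. We claim that, in every completion, $D$ is played in a correlated equilibrium if and only if $d$ is essential in $M$.

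Let $\mu$ be a correlated equilibrium that uses $D$. The deviation from $D$ to $G$ shows that $D$ occurs only together with $g$. So $X(D)>0$. The deviations from $g$ to $g_\varphi$ and from $h$ to $h_\psi$ give \eqref{eq:X} and \eqref{eq:Y}. Let $x_i=X(P_{i1})$ and $y_j=X(Q_{1j})$. Then $x_d>0$, and $x$ and $y$ have the same sum. The rows $P_{ij}$ and $Q_{ij}$ differ only in the columns $g$ and $h$, so the two deviations between them give
\[
Y(P_{ij})\le m(i,j)\,x_i\qquad\text{and}\qquad m(i,j)\,y_j\le Y(Q_{ij}).
\]
By \eqref{eq:Y}, we have $(My)_i\le(M^\top x)_{j'}$ for all $i$ and $j'$. After normalization, $(x,y)$ is an equilibrium of $M$ that uses $d$.

Conversely, let $(x,y)$ be an equilibrium of $M$ with $x_d>0$. Define weights
\[
X(P_{ij})=x_i,\quad X(Q_{ij})=y_j,\quad X(D)=x_d,\quad Y(P_{ij})=m(i,j)\,x_i,\quad Y(Q_{ij})=m(i,j)\,y_j .
\]
These satisfy \eqref{eq:X} and \eqref{eq:Y}. Put weight $L=4mn$ on each of the cells $(G,g)$, $(H,h)$, $(P_{ij},z_{ij})$, and $(Q_{ij},z_{ij})$, and weight zero on all remaining cells. We check the incentive constraints before normalizing.
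\begin{itemize}
\item Against the weights in row $P_{ij}$, and likewise against those in row $Q_{ij}$, each of these two rows earns $L$. Every other row earns at most $2$.
\item The rows $D$ and $G$ occur only with $g$, and row $H$ occurs only with $h$. Each is a best response to that column.
\item Column $z_{ij}$ earns $1$ in both rows with which it occurs, and no entry of $B$ is larger.
\item Against $X$, column $g$ earns $L$ and column $g_\varphi$ earns $L+\varphi^\top X\le L$. Every other column earns zero in row $G$, and hence at most $2mn+1\le L$ in total.
\item Against $Y$, column $h$ earns $L$ and column $h_\psi$ earns $L+\psi^\top Y\le L$. Every other column earns zero in row $H$, and hence at most $4mn=L$ in total.
\end{itemize}
So the normalized weights form a correlated equilibrium that uses $D$.
\end{proof}

Both simulations work entry by entry. They therefore also carry the NP- and coNP-hardness results of \citet{BFC16} for finite payoff sets over to Stackelberg and correlated equilibrium.

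\section{Mixed-Integer Programming}\label{sec:mip}

We now turn to the question of how far mixed-integer programs (MIPs) extend beyond finite payoff sets.

\subsection{A Formulation for General-Sum Games}

Conditions \eqref{eq:nash} lead to a MIP in the style of \citet{SGC05}. Scale all payoffs into $[0,1]$, and let $d$ be a row.
\begin{alignat*}{2}
&\text{maximize } x_d\quad\text{subject to}\\
&(A^-y)_i\le u\le (A^+y)_i+1-\delta_i, \qquad 0\le x_i\le\delta_i,\qquad \delta_i\in\{0,1\} &\qquad&\text{for all } i,\\
&(x^\top B^-)_j\le v\le (x^\top B^+)_j+1-\delta'_j, \qquad 0\le y_j\le\delta'_j,\qquad \delta'_j\in\{0,1\} &&\text{for all } j,\\
&\one^\top x=\one^\top y=1,\qquad 0\le u,v\le1 .
\end{alignat*}
The optimum is the largest probability of $d$ in any Nash equilibrium of any completion. A corresponding completion is obtained by interpolating between $A^-$ and $A^+$ in each row, and between $B^-$ and $B^+$ in each column.

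\subsection{No Formulation for Zero-Sum Games}

A polynomial-time computable MIP formulation for zero-sum games would put the possible equilibrium action problem in NP, and hence imply $\mathrm{NP}=\ER$. If the solution is to provide the payoffs, we need no complexity assumption.

\begin{theorem}\label{thm:bits}
For all large $n$, there is an incomplete weak tournament game with $O(n^3)$ actions and an action $d$ with the following property. The action $d$ is essential in some rational completion, but every such completion has binary encoding length $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
\citet{GPS89} proved that there is a constant $c>0$ such that, for all large $n$, some solvable orientation system on $n$ points has no integer solution with all coordinates below $2^{2^{cn}}$ in absolute value. Let $W$ be the game constructed from this system in the proof of Theorem~\ref{thm:weak}. It has $O(n^3)$ actions, and $d$ is essential in some rational completion.

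Consider any such completion, and let $N$ be its encoding length. Maximizing $p(d)$ over the equilibrium strategies is a linear program, so it has an optimal solution $p$ of encoding length $N^{O(1)}$. The points $(p(a_i),p(b_i))$ solve the orientation system. Multiplying by a common denominator gives an integer solution with $N^{O(1)}$ bits. Hence $N^{O(1)}\ge2^{cn}$.
\end{proof}

A rational MIP that has an optimal solution has one of polynomial encoding length \citep{Sch86}. So there is no MIP of polynomial size from whose optimal solutions a successful completion can always be written down in binary in polynomial time.

\section{Conclusion}

Allowing the designer to choose payoffs from intervals does not turn her problem into a linear or a combinatorial one. Already in two-player zero-sum games, it has the full difficulty of real polynomial systems. The same is true for correlated and Stackelberg equilibrium, although a fully specified game can be solved by linear programming under each of these concepts. In zero-sum games, the dividing line between NP and \ER{} is whether the unspecified payoffs fit into a bounded number of rows and columns.

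Several questions remain. We have not classified the necessary equilibrium action problem for Nash equilibrium in general-sum games. We also do not know whether a possible equilibrium action of a zero-sum game always has a rational witness. The second example in Section~\ref{sec:examples} shows that the related goal of confining play to a given set of actions can require irrational payoffs. Finally, our reductions concern exact equilibria, in which the action of interest may have very small probability. It would be useful to know how much easier the designer's task becomes if she is content with approximate equilibria.

\appendix

\section{Omitted Proofs from Section~\ref{sec:zerosum}}

\subsection{Proof of Proposition~\ref{prop:one}}

Write $z^+=\max(z,0)$. A \emph{circuit} with input $t\in[0,1]$ is a sequence of gates
\[
z_0=1,\qquad z_g=\Bigl(\sum_{h<g}\kappa_{gh}z_h\Bigr)^+\quad(g=1,\dots,G),
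\]
where $\kappa_{10}=t$ and all other coefficients are fixed rationals in $[-2,2]$. In particular, $z_1=t$.

\begin{lemma}\label{lem:circuit}
Given a circuit, one can construct in polynomial time a matrix game with columns $0,\dots,G$ in which a single entry is an increasing affine function of $t$ and all others are constant. For every $t\in[0,1]$, column $g$ is essential if and only if $z_g>0$.
\end{lemma}

\begin{proof}
Let $w=1/(8G)$ and $\ell_g(y)=\sum_{h<g}w^{g-h}\kappa_{gh}y_h$. All coefficients of $\ell_g$ are at most $1/(4G)$ in absolute value. Let $y^*$ be the distribution proportional to $(w^gz_g)_{g=0,\dots,G}$. It satisfies $y^*_g=\ell_g(y^*)^+$ for $g\ge1$.

The game has rows $0,\dots,G$. Against $y$, row $0$ earns $-y_0$, and row $g\ge1$ earns
\[
-y_0+(2G+1)\bigl(\ell_g(y)-y_g\bigr).
\]
Only the entry in row $1$ and column $0$ depends on $t$. It suffices to show that $y^*$ is the only equilibrium strategy of the column player.

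Let $y$ be an equilibrium strategy, and let $\nu=\max_{g\ge1}(\ell_g(y)-y_g)^+$. A best response earns $-y_0+(2G+1)\nu$ against $y$ and $-y_0^*$ against $y^*$. Since $0<y_0^*\le1$, the ratio $\mu=y_0/y_0^*$ therefore satisfies
\begin{equation}\label{eq:mu}
\mu\ge1+(2G+1)\nu .
\end{equation}
Let $e=y-\mu y^*$, so that $e_0=0$. Let $\xi_0=0$ and $\xi_g=y_g-\ell_g(y)^+\ge-\nu$ for $g\ge1$. Then
\[
|e_g-\xi_g|=\bigl|\ell_g(y)^+-\ell_g(\mu y^*)^+\bigr|\le\frac{\|e\|_1}{4G}.
\]
Summing gives $\|e-\xi\|_1\le\|e\|_1/4$, and hence $\|e-\xi\|_1\le\|\xi\|_1/3$. It follows that
\[
1-\mu=\sum_ge_g\ \ge\ \sum_g\xi_g-\tfrac13\|\xi\|_1\ \ge\ \tfrac23\|\xi\|_1-2G\nu .
\]
Together with \eqref{eq:mu}, this gives $\frac23\|\xi\|_1+\nu\le0$. So $\xi=0$, and hence $e=0$. As $y$ and $y^*$ are both distributions, $y=y^*$.
\end{proof}

Now let $\phi$ be a CNF formula with $n$ variables and no literal repeated within a clause. Let $\theta=2^{-n}$. Starting from $u_1=t$, define the gates
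\[
P_i=(2u_i-1)^+,\qquad N_i=(1-2u_i)^+,\qquad u_{i+1}=P_i+N_i\qquad(i=1,\dots,n).
\]
The gates $P_i$ and $N_i$ represent the positive and the negative literal of variable $i$. They are never both positive. For each clause $C$, let $S_C$ be the sum of the gates of its literals, and add the gate $D_C=(\theta-S_C)^+$. Finally, add the gates $F=\sum_CD_C$ and $O=(\theta-F)^+$.

If $F<\theta$ for some $t$, then every clause contains a literal whose gate is positive. So $\phi$ is satisfiable.

Conversely, take a satisfying assignment. Set $u_{n+1}=\frac12$ and work backwards, with $u_i=(1+u_{i+1})/2$ if variable $i$ is true and $u_i=(1-u_{i+1})/2$ otherwise. By induction, $u_{i+1}\in[2^{-(n+1-i)},\,1-2^{-(n+1-i)}]$. On input $t=u_1$, the circuit reproduces these numbers, and the gate of the true literal of variable $i$ equals $u_{i+1}\ge\theta$. So $F=0$ and $O=\theta$.

By Lemma~\ref{lem:circuit}, column $O$ is a possible equilibrium action if and only if $\phi$ is satisfiable. Column $F$ is a necessary equilibrium action if and only if $\phi$ is unsatisfiable. \qed

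\subsection{Proof of Proposition~\ref{prop:cover}}

We use the following theorem of \citet{GP05}. For every fixed $q$, there is a polynomial-time algorithm that takes $q$ rational polynomials of degree at most two, in any number of variables, and outputs a list of points that meets every connected component of their common real zero set. The points are given by real univariate representations, so the sign of a rational affine function at each of them can be determined in polynomial time \citep{BPR06}. We combine this with the idea of guessing the tight constraints, which goes back to \citet{Vav90}.

\begin{lemma}\label{lem:quad}
For fixed $q$, it is in NP to decide whether a system consisting of $q$ quadratic equations and any number of weak linear inequalities has a real solution.
\end{lemma}

\begin{proof}
Choose a solution at which the set of tight inequalities is maximal, and let $H$ be the affine space on which these inequalities are tight. Let $V$ be the zero set of the quadratic equations, and let $C$ be the connected component of $V\cap H$ that contains the solution.

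Every point of $C$ is a solution. Otherwise, follow a path in $C$ from the chosen solution to a point that violates an inequality. At the first point where a further inequality becomes tight, we would have a solution with a larger tight set.

The algorithm guesses the tight set, parametrizes $H$, and computes a list of points that meets every component of $V\cap H$. It accepts if one of these points satisfies all inequalities.
\end{proof}

Now consider an incomplete symmetric game whose pattern has no matching with more than $k$ edges. The endpoints of a maximal matching form a vertex cover $K$ with $|K|\le2k$. To certify that $d$ is possible, we need a completion and an equilibrium strategy $p$ with $p_d>0$. To certify that $d$ is not necessary, we need a completion and an equilibrium strategy with $(Mp)_d<0$.

Guess the set $K_0\subseteq K$ of actions that $p$ does not use, and let $K_1=K\setminus K_0$. For $i\in K_0$ and $j\notin K_0$, fix $m(i,j)$ at its lower endpoint, and fix $m(j,i)$ accordingly. Fix the payoffs within $K_0$ arbitrarily. This can only lower the payoffs of actions in $K_0$ against $p$, and it leaves all other payoffs against $p$ unchanged. So $p$ remains a witness.

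Every payoff that is still unspecified involves an action in $K_1$. For $i\in K_1$ and every action $j$, introduce a variable $w_{ij}$ that stands for $p_i\,m(i,j)$. With $m^-(i,j)$ and $m^+(i,j)$ denoting the endpoints, a completion and an equilibrium strategy that uses all of $K_1$ correspond exactly to a solution of
\begin{align*}
&p\ge0,\qquad \one^\top p=1,\qquad m^-(i,j)\,p_i\le w_{ij}\le m^+(i,j)\,p_i &&\text{for } i\in K_1\text{ and all } j,\\
&\sum_{i\notin K_1}m(j,i)\,p_i-\sum_{i\in K_1}w_{ij}\le0 &&\text{for } j\notin K_1,\\
&p_i>0,\qquad \sum_jw_{ij}\,p_j\le0 &&\text{for } i\in K_1,\\
&w_{ij}\,p_j+w_{ji}\,p_i=0 &&\text{for } i,j\in K_1 .
\end{align*}
Indeed, the completion is recovered as $m(i,j)=w_{ij}/p_i$, and the last line says that it is symmetric within $K_1$.

The goal adds one strict linear inequality. It is either $p_d>0$ or the strict version of the second line for $j=d$. (In the latter case $d$ is not played, so $d\notin K_1$.) Replace each strict inequality $f>0$ by $f\zeta=1$ and $\zeta\ge0$ for a new variable $\zeta$. Turn each quadratic inequality into an equation with a nonnegative slack variable. The resulting system has $O(k^2)$ quadratic equations, and all other constraints are linear. Lemma~\ref{lem:quad} completes the proof. \qed

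\end{document}
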